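\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}[2]{[\![#1]\!]_{#2}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Talagrand inequalities in the uniform metric for invariant measures of
stochastic reaction-diffusion equations without strong dissipativity}
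\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the invariant measure of a reaction-diffusion equation on $[0,1]$ forced by
space-time white noise with a bounded Lipschitz coefficient $\sigma$. Shang and Zhang
proved that it satisfies Talagrand's inequality $T_2$ in the uniform metric when the
dissipativity constant $\alpha$ of the drift is large compared with the Lipschitz
constant of $\sigma$. We treat the whole range $\alpha>-\pi^2/2$, with no restriction on
that Lipschitz constant. In the uniform metric, $T_p$ holds for every $p<2$, and $T_2$
holds up to a logarithmic factor. The inequality $T_2$ itself holds if $\sigma'$ is
uniformly continuous or if the drift is superlinear. In these results $\sigma$ may vanish.
If $|\sigma|$ is bounded away from zero, $T_2$ holds even for drifts that are dissipative
only at infinity, including every Allen--Cahn drift. The proofs do not require mean-square
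contraction of the dynamics. They combine a good-$\lambda$ argument for the Poincar\'e
inequality with a stopped Girsanov transformation.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the equilibrium law of the stochastic reaction-diffusion equation
\begin{equation}\label{spde}
\left\{
\begin{aligned}
du(t,x)&=\tfrac12\partial_{xx}u(t,x)\,dt+b(u(t,x))\,dt+\sigma(u(t,x))\,W(dt,dx),\\
u(t,0)&=u(t,1)=0,\qquad u(0,\cdot)=\xi,
\end{aligned}
\right.
\end{equation}
for $t>0$ and $x\in[0,1]$. The forcing $W$ is a space-time white noise, and $\{\F_t\}$
denotes its augmented natural filtration. The state space is the Banach space
$\X=C_0([0,1])$ of continuous functions with zero boundary values, with the supremum norm
$\|\cdot\|$.

Our aim is to find out how much dissipation is needed for the invariant measure of
\eqref{spde} to satisfy a transportation-cost inequality on $\X$. For probability measures
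$\nu,\mu$ on $\X$ and $p\ge1$, write
\[
W_p(\nu,\mu)=\inf\big\{(\E\|U-V\|^p)^{1/p}:\ U\sim\nu,\ V\sim\mu\big\}.
\]
Put $H(\nu|\mu)=\int g\log g\,d\mu$ if $\nu=g\mu$, and $H(\nu|\mu)=\infty$ if $\nu$ has no
density with respect to $\mu$.

\begin{definition}
The measure $\mu$ satisfies $T_p$ if, for some finite $C$, the bound
$W_p(\nu,\mu)^2\le 2C\,H(\nu|\mu)$ holds for every probability measure $\nu$.
\end{definition}

The same definition applies to other metrics, and the property gets stronger as $p$ or the
metric increases. The inequality $T_1$ amounts to Gaussian concentration. The inequality
$T_2$, discovered by Talagrand \cite{T96} for Gaussian measures, gives Gaussian
concentration for all products $\mu^{\otimes n}$ with a constant independent of $n$. It
lies between the logarithmic Sobolev and the Poincar\'e inequalities \cite{OV00}.

Djellout, Guillin and Wu \cite{DGW04} developed the Girsanov approach to $T_2$ for
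diffusions. For equation \eqref{spde} on a bounded time interval, $T_2$ in the uniform
metric is due to Khoshnevisan and Sarantsev \cite{KS19} for additive noise and to Shang
and Zhang \cite{SZ19} for multiplicative noise. For invariant measures, additive noise and
the $L^2$ metric are covered by Da Prato, Debussche and Goldys \cite{DDG02} and by Wu and
Zhang \cite{WZ06}.

The closest work, and to our knowledge the only one on these inequalities for the
invariant measure of \eqref{spde} with multiplicative noise, is that of Shang and Zhang
\cite{SZ26}. Let $\sigma$ be bounded with Lipschitz constant $L_\sigma$, and let
$b(x)+\alpha x$ be nonincreasing. Building on comparison arguments of Shang, Zhai and Zhang
\cite{SZZa,SZZb}, they obtain
\begin{itemize}
\item $T_1$ in the $L^1$ metric for $\alpha>-\pi^2/2$;
\item $T_2$ in the $L^2$ metric for $\alpha>\alpha_2^*$;
\item $T_2$ in the uniform metric for $\alpha>\alpha_\infty^*$.
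\end{itemize}
Both thresholds grow like $L_\sigma^4$, and $\alpha_\infty^*\ge0$. Theorem \ref{main} below
gives inequalities in the uniform metric without these thresholds. For nondegenerate noise
it also allows non-monotone drifts.

Three obstacles have to be dealt with. First, the thresholds in \cite{SZ26} serve to make
two solutions approach each other in mean square, at a rate proportional to their initial
distance. This cannot be expected for large $L_\sigma$, since second moments of the linear
equation grow exponentially for strong noise \cite{FN15}. Only first moments contract.
Second, the invariant measure is not explicit, the process need not be reversible, and the
noise may degenerate. Even in finite dimensions, Poincar\'e inequalities for non-reversible
diffusions are usually obtained from $W_2$ contraction, perturbation or hypercontractivity;
see \cite{M23,M26,MW23,HKMR25}. Third, a Poincar\'e inequality and Gaussian tails do not
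together imply $T_2$.

We proceed as follows. We join two independent copies of the solution by curves, rotating
the noise on one time block at a time. The flow makes each curve short. Along a short
curve the linearized equations almost coincide, so the first-moment contraction of one of
them controls the $L^m$ norm of the speed of the whole curve, for some $m>2$. This gives a
Poincar\'e inequality in probability for all transition laws, and a good-$\lambda$ argument
turns it into a variance bound. Finally, we stop the Girsanov density when it reaches the
value $2$. The part before this time is handled by the variance bound. The part after it
occurs with probability at most a multiple of the entropy, so a crude pathwise estimate
suffices there.

Several tools are borrowed. The rotation is that of Maurey and Pisier \cite{P86}. The
passage from bounds in probability to moments follows the ideas of Burkholder \cite{B73}
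and Str\"omberg \cite{S79}. Treating bounded and large densities separately in the study of
$T_2$ goes back to Cattiaux and Guillin \cite{CG06}. Other sources are named where they are
used.

Section \ref{s2} contains the hypotheses and the theorem. Section \ref{s3} collects
estimates that are uniform in time. Section \ref{s4} proves the contraction of curves, in a
discrete form. Section \ref{s5} derives the Poincar\'e inequalities, and Section \ref{s6}
completes the proof. Three auxiliary estimates are placed in the Appendix.

\section{Framework and main results}\label{s2}

Solutions are continuous adapted mild solutions in the sense of Walsh \cite{W86}.
\emph{The drift $b$ is locally Lipschitz throughout}, with no growth restriction. We use
the following hypotheses.

\medskip
\noindent\textbf{(H1)} $|\sigma(x)-\sigma(y)|\le L_\sigma|x-y|$ for all $x,y\in\R$.

\smallskip
\noindent\textbf{(H2)} For some $\alpha>-\pi^2/2$, the function $b_\alpha(x):=b(x)+\alpha x$
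is nonincreasing.

\smallskip
\noindent\textbf{(H2$'$)} For some $\alpha>-\pi^2/2$ and $\kappa\ge0$,
\[
b_\alpha(y)-b_\alpha(x)\le\kappa\min(y-x,1)\qquad\text{whenever }x\le y.
\]

\noindent\textbf{(H3)} $|\sigma(x)|\le K_\sigma$ for all $x\in\R$.

\medskip
Conditions (H1), (H2) and (H3) are those of \cite{SZ26}. Condition (H2) is the case
$\kappa=0$ of (H2$'$). The latter holds for every $b\in C^1$ with
$\limsup_{|x|\to\infty}b'(x)<\pi^2/2$. As in \cite{SZ26}, put
\[
F_2(\alpha)=\sum_{k=0}^\infty\frac{2}{(2k+1)^2\pi^2+2\alpha},\qquad
\alpha_2^*=\inf\{\alpha>-\pi^2/2:\ L_\sigma^2F_2(\alpha)<1\}.
\]

\begin{theorem}\label{main}
Assume (H1) and (H3). In each of the following cases, equation \eqref{spde} has a unique
invariant probability measure $\mu$ on $\X$, and the stated inequalities hold in the
uniform metric.
\begin{itemize}
\item[(i)] If (H2) holds, then $\mu$ satisfies $T_p$ for every $p\in[1,2)$. Moreover, there
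are $C,\gamma<\infty$ such that, for every probability measure $\nu\ne\mu$,
\begin{equation}\label{logT2}
W_2(\nu,\mu)^2\le C\,H(\nu|\mu)\,\log^{\gamma}\Big(e+\frac1{H(\nu|\mu)}\Big).
\end{equation}
\item[(ii)] If (H2) holds, then $\mu$ satisfies $T_2$ under any one of these conditions:
\begin{itemize}
\item[(a)] $\sigma$ has a uniformly continuous derivative;
\item[(b)] $xb(x)\le C-c|x|^{2+\epsilon}$ on $\R$, for some $C,c,\epsilon>0$;
\item[(c)] $\alpha>\alpha_2^*$.
\end{itemize}
\item[(iii)] If (H2$'$) holds and $\inf_{\R}|\sigma|>0$, then $\mu$ satisfies $T_2$.
\end{itemize}
\end{theorem}

\begin{remark}
Applying \cite[Theorem 3.1]{SZ26} to the integrand $1$ shows that
$\alpha_2^*\le\alpha_\infty^*$. Thus (ii)(c) alone covers the ranges of both $T_2$
statements of \cite{SZ26}, in the stronger metric. No other part of the theorem relates
$\alpha$ to $L_\sigma$. For example, let $b(x)=\beta x-x^3$. The uniform-metric result of
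\cite{SZ26} requires $\beta<-\alpha_\infty^*\le0$. Theorem \ref{main} gives $T_2$ for every
bounded Lipschitz $\sigma$ when $\beta<\pi^2/2$, and for every $\beta\in\R$ when in addition
$\inf|\sigma|>0$.
\end{remark}

\begin{remark}
The bounds $\alpha>-\pi^2/2$ and $p\le2$ cannot be relaxed. Take $\sigma=1$. If
$b(x)=\pi^2x/2$, the first sine coefficient of $u$ is a Brownian motion, so there is no
invariant probability measure. If $b=0$, this coefficient has a nondegenerate Gaussian law
$\mathcal N$ under $\mu$, which would inherit $T_p$. Testing with
$(1-\varepsilon)\mathcal N+\varepsilon\mathcal N(\cdot-R)$ and letting $R\to\infty$ gives
$\varepsilon^{1/p}\le C\varepsilon^{1/2}$ for all $\varepsilon\in(0,1)$. This forces $p\le2$.
\end{remark}

\begin{remark}
We do not know whether the logarithm in \eqref{logT2} can be removed outside cases (ii) and
(iii). Unlike the constants in \cite{SZ26}, ours are not explicit. That paper assumes
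well-posedness and convergence to equilibrium. We assume (H1) and local Lipschitz
continuity of $b$ in all cases, and derive these two properties.
\end{remark}

Conditions (H1), (H2$'$) and (H3) are in force from now on, with $\kappa=0$ whenever (H2) is
assumed. The letters $C,c$ denote positive constants that may change from line to line. We
write $u^\xi$ for the solution, $\Pi_t(\xi)$ for the law of $u^\xi(t)$, and
$\Pi_tf(\xi)=\E f(u^\xi(t))$. For a random number or function $Z$ we set
$\nn{Z}{q}=(\E\|Z\|^q)^{1/q}$. For $f:\R\to\R$, let $Df(x,y)=(f(x)-f(y))/(x-y)$ when
$x\ne y$. Let $Df(x,x)$ be $f'(x)$ if this exists, and $0$ otherwise.

Let $S_t$ be the Dirichlet semigroup of $\frac12\partial_{xx}-\alpha$, with kernel
$G_t(x,y)\le e^{-\alpha t}(2\pi t)^{-1/2}e^{-(x-y)^2/2t}$. Define
\[
J_g(t)=\int_0^tS_{t-s}g(s)\,ds,\qquad
I_\eta(t,x)=\int_0^t\!\!\int_0^1G_{t-s}(x,y)\eta(s,y)\,W(ds,dy).
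\]
Then \eqref{spde} reads $u(t)=S_t\xi+J_{b_\alpha(u)}(t)+I_{\sigma(u)}(t)$. Fix
$k_0\in(0,\pi)$ with $\lambda:=\alpha+k_0^2/2>0$, and put
$\psi(x)=\cos(k_0(x-\frac12))/\cos(k_0/2)\ge1$. The function $e^{-\lambda t}\psi$ solves
$\partial_ty=\frac12\partial_{xx}y-\alpha y$, so the maximum principle gives
\begin{equation}\label{decay}
0\le S_t1\le e^{-\lambda t}\psi\le Ce^{-\lambda t}.
\end{equation}
We also have $\int_0^\infty\sup_x\int_0^1G_t(x,y)^2\,dy\,dt=F_2(\alpha)$; see
\cite[Section 4]{SZ26}. Hence
\begin{equation}\label{JL2}
\|J_g(t)\|^2\le F_2(\alpha)\int_0^t\!\!\int_0^1g^2\,dx\,ds.
\end{equation}

We need the comparison principle only for the linear equation
\begin{equation}\label{lin}
y(t)=S_ty_0+J_{ay+g}(t)+I_{\chi y}(t),
\end{equation}
where $a,\chi$ are bounded predictable fields, $y_0$ is bounded, and $g$ is predictable with
locally bounded second moments. It states that
\begin{equation}\label{pos}
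y_0\ge0\ \text{ and }\ g\ge0\quad\Longrightarrow\quad y\ge0.
\end{equation}
See \cite{DP93}, and \cite{MN08} for its use with random coefficients. (With the noise
projected on finitely many sine modes, It\^o's formula for $\|y^-\|_{L^2}^2$ and Gronwall's
lemma give $y^-=0$, and these approximations converge to $y$ in mean square.) By
localization, it is enough that $a$ be bounded up to each of a sequence of stopping times
tending to infinity.

\section{Uniform estimates of solutions}\label{s3}

We start with a deterministic estimate. It is a time-weighted form of the
maximum-principle bound used for obstacle problems in \cite{NP92}.

\begin{lemma}\label{path}
Let $z,Z\in C([0,T];\X)$ and a bounded measurable $g$ satisfy
$z(t)=S_tz(0)+J_g(t)+Z(t)$. Suppose that $g(s,x)\sgn z(s,x)\le\varphi(s)$ for a bounded
measurable $\varphi\ge0$. Then, with $C$ independent of $T$,
\[
\|z(t)\|\le C\Big(e^{-\lambda t}\|z(0)\|+\int_0^te^{-\lambda(t-s)}\varphi(s)\,ds
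+\sup_{s\le t}e^{-\lambda(t-s)}\|Z(s)\|\Big).
\]
\end{lemma}

\begin{proof}
Put $g_1=g-\varphi\sgn z$ and $y=J_{g_1}$. By \eqref{decay}, the number
$A=\sup_{s\le t}e^{-\lambda(t-s)}\|z(s)-y(s)\|$ obeys the claimed bound. Let
$\bar y(s)=Ae^{\lambda(t-s)}\psi$ for $s\le t$. Wherever $y>\bar y$ we have $z>0$, and so
$g_1\le0$. Test the equation
$(\partial_s-\frac12\partial_{xx}+\alpha)(y-\bar y)=g_1$ against $(y-\bar y)^+\in H_0^1$:
\[
\frac{d}{ds}\|(y-\bar y)^+\|_{L^2}^2\le2|\alpha|\,\|(y-\bar y)^+\|_{L^2}^2 .
\]
Thus $y\le\bar y$. By symmetry $|y|\le\bar y$, and $\|z(t)\|\le(1+\|\psi\|)A$.
\end{proof}

Let $\Phi_t\xi$ denote the solution of \eqref{spde} with $\sigma$ replaced by zero.

\begin{lemma}\label{mom}
Equation \eqref{spde} has a unique global solution, which is a Feller strong Markov process.
There are $C,C_1,\Lambda>0$ such that, for all $\xi,\xi'\in\X$ and $t\ge0$,
\begin{gather}
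\|\Phi_t0\|\le C,\qquad
\|\Phi_t\xi-\Phi_t\xi'\|\le C(\kappa+e^{-\lambda t}\|\xi-\xi'\|),\label{flow}\\
\E\|u^\xi(t)\|\le C_1(1+e^{-\lambda t}\|\xi\|),\label{lyap}\\
\nn{u^\xi(t)-u^{\xi'}(t)}{8}\le e^{\Lambda(t\vee1)}\|\xi-\xi'\|.\label{lip}
\end{gather}
For each $c>0$ there is $C_c$ such that, for all $q\ge8$, $T\ge0$ and $\xi\in\X$,
\begin{equation}\label{near}
\nn{\sup_{t\le T}e^{-c(T-t)}\|u^\xi(t)-\Phi_t\xi\|}{q}\le C_c\sqrt q.
\end{equation}
Under condition (b) of Theorem \ref{main},
\begin{equation}\label{down}
\sup_{\xi\in\X}\,\sup_{t\ge1}\E\|u^\xi(t)\|<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Truncating $b$ gives a unique local solution. Lemma \ref{path}, with $z=u$,
$\varphi=|b(0)|+\kappa$ and $Z=I_{\sigma(u)}$, rules out explosion because $\sigma$ is
bounded. The same lemma gives \eqref{flow}. Applied to $u^\xi-\Phi_\cdot\xi$ with
$\varphi=\kappa$, and combined with \eqref{conv2}, it gives \eqref{near}. Estimate
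\eqref{lyap} follows.

For $z=u^\xi-u^{\xi'}$ take $\varphi=\kappa\|z\|$. By \eqref{conv1},
\begin{equation}\label{gron}
\E\sup_{s\le t}\|z(s)\|^8\le C\|z(0)\|^8+C\int_0^t\E\|z(s)\|^8\,ds,\qquad t\le2.
\end{equation}
Gronwall's lemma and iteration yield \eqref{lip}. Together with pathwise uniqueness, this
gives the Feller and strong Markov properties.

Now assume (b). Let $Z$ be the convolution $I_{\sigma(u)}$ formed with $\alpha=0$, and put
$Z^*=\sup_{t\le1}\|Z(t)\|$. The function $y=u-Z$ solves
$\partial_ty=\frac12\partial_{xx}y+b(u)$. Set $\bar y(t)=Z^*+At^{-1/\epsilon}$ for
$0<t\le1$. Where $y>\bar y$ we have $u>At^{-1/\epsilon}$. For a large deterministic $A$ this
implies
\[
b(u)\le-\tfrac c2A^{1+\epsilon}t^{-1-1/\epsilon}\le\bar y'(t).
\]
So $\|(y-\bar y)^+\|_{L^2}$ is nonincreasing, and it vanishes for small $t$. By symmetry,
$\|u(1)\|\le2Z^*+A$. Now \eqref{conv1} and the Markov property give \eqref{down}.
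\end{proof}

For $s\ge0$ and a predictable field $\chi$ with $|\chi|\le L_\sigma$, let $Y_s^\chi(t)$,
$t\ge s$, solve \eqref{lin} with $a=g=0$, started from the constant function $1$ at time
$s$. It is nonnegative by \eqref{pos}. The use of positivity to get decay of first moments,
as in the next lemma, is the idea behind \cite{SZZa,SZZb,SZ26}.

\begin{lemma}\label{linear}
Assume (H2), and let $t\ge s$.
\begin{itemize}
\item[(i)] If $z=u^\xi-u^{\xi'}$ and $\chi=D\sigma(u^\xi,u^{\xi'})$, then
$|z(t)|\le\|z(s)\|\,Y_s^\chi(t)$.
\item[(ii)] $\E[\|Y_s^\chi(t)\|\mid\F_s]\le Ce^{-\lambda(t-s)}$.
\item[(iii)] $\nn{Y_s^\chi(t)-Y_s^{\chi'}(t)}{8}\le
C_t\big(\E\int_s^t\!\int_0^1|\chi-\chi'|\big)^{1/16}$.
\item[(iv)] If $\alpha>\alpha_2^*$, there is $m\in(2,3]$ such that
$\nn{Y_0^\chi(t)}{m}\le Ce^{-ct}$.
\end{itemize}
The constants do not depend on $\chi,\chi'$.
\end{lemma}

\begin{proof}
(i) Let $a=Db_\alpha(u^\xi,u^{\xi'})\le0$. From time $s$ on, the fields
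$\|z(s)\|Y_s^\chi\pm z$ solve \eqref{lin} with nonnegative initial values and with source
$g=-a\|z(s)\|Y_s^\chi\ge0$. Apply \eqref{pos}.

(ii) Pointwise moments of $Y=Y_s^\chi$ of every order are bounded when $t-s$ is bounded. So
\eqref{conv1} settles the case $t-s\le1$. Otherwise, Lemma \ref{smooth} and $Y\ge0$ give
\[
\E[\|Y(t)\|\mid\F_s]\le C\int_0^1\E[Y(t-1,x)\mid\F_s]\,dx=C\int_0^1S_{t-1-s}1\,dx,
\]
and we use \eqref{decay}.

(iii) The difference $y=Y_s^\chi-Y_s^{\chi'}$ is the stochastic convolution, from time $s$,
of $\chi y+(\chi-\chi')Y_s^{\chi'}$. By \eqref{conv1} and Gronwall's lemma,
$\E\|y(t)\|^8\le C_t\,\E\iint|\chi-\chi'|^8|Y_s^{\chi'}|^8$. Now use the Cauchy--Schwarz
inequality and $|\chi-\chi'|\le2L_\sigma$.

(iv) Choose $m\in(2,3]$ and $c\in(0,\lambda)$ with
$\rho^2:=(m-1)L_\sigma^2F_2(\alpha-c)<1$. It\^o's formula for $|\cdot|^m$, with the
inequalities of H\"older and Minkowski, gives
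$\nn{\iint\eta\,dW}{m}^2\le(m-1)\iint\nn{\eta}{m}^2$. Hence the finite number
$A=\sup_{t\le T,\,x}e^{ct}\nn{Y_0^\chi(t,x)}{m}$ satisfies $A\le C+\rho A$, with $C$
independent of $T$. Lemma \ref{smooth}, applied on $[t-1,t]$, converts this pointwise bound
into the stated one.
\end{proof}

For nondegenerate noise we combine coupling by a singular drift, as in \cite{W11}, with the
proof of Harris' theorem in \cite{HM11}. Total variation distance is normalized to be at
most $1$.

\begin{lemma}\label{tv}
If $\inf|\sigma|>0$, then
\[
\|\Pi_t(\xi)-\Pi_t(\xi')\|_{TV}+W_1(\Pi_t(\xi),\Pi_t(\xi'))\le Ce^{-ct}(1+\|\xi-\xi'\|).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that for each $R$ there is $\varepsilon\in(0,1)$ such that
\begin{equation}\label{overlap}
\|\Pi_1(\xi)-\Pi_1(\xi')\|_{TV}\le1-\varepsilon\qquad\text{if }\|\xi-\xi'\|\le R.
\end{equation}
Let $u=u^\xi$. On $[0,1)$, let $v$ solve \eqref{spde} from $\xi'$ with the additional drift
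$w=(u-v)/(1-t)$. Then $w$ solves \eqref{lin} with $g=0$, $a=Db_\alpha(u,v)\le\kappa$ and
$\chi=D\sigma(u,v)$. As in \eqref{gron}, $\E\sup_{t<1}\|w(t)\|^8\le CR^8$. Choose $A=A(R)$
with $\PP(\sup_{t<1}\|w(t)\|<A)\ge1/2$.

Switch off the additional drift when $\|w\|$ first reaches $A$, and keep the name $v$ for
the resulting process on $[0,1]$. Then $\PP(v(1)=u(1))\ge1/2$. The additional drift divided
by $\sigma(v)$ is bounded by $A/\inf|\sigma|$. Girsanov's theorem and the Cauchy--Schwarz
inequality therefore give $\PP(v(1)\in B)^2\le C_R\,\Pi_1(\xi')(B)$ for Borel sets $B$. So
$\Pi_1(\xi)(B)\ge3/4$ implies $\Pi_1(\xi')(B)\ge1/(16C_R)$, which proves \eqref{overlap}.

\textbf{Step 2.} By \eqref{flow} and \eqref{near}, there are $T\ge1$ and $C_2>0$ such that
\emph{every} coupling $(U,U')$ of $\Pi_T(\xi)$ and $\Pi_T(\xi')$ satisfies
$\E\|U-U'\|\le s/2+C_2$, where $s=\|\xi-\xi'\|$. Take $\varepsilon$ from \eqref{overlap}
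with $R=4C_2$. Set $\beta=\varepsilon/(2C_2)$ and
$d(\xi,\xi')=\one_{\{\xi\ne\xi'\}}(1+\beta\|\xi-\xi'\|)$. For a maximal coupling,
\[
\E\,d(U,U')\le
\begin{cases}
1-\varepsilon/2+\beta s/2,&0<s\le4C_2,\\
1+3\beta s/4,&s>4C_2.
\end{cases}
\]
Thus $\E\,d(U,U')\le\rho\,d(\xi,\xi')$ for a fixed $\rho<1$. Maximal couplings can be chosen
measurably in $(\xi,\xi')$, and iteration proves the lemma at multiples of $T$. For other
times use \eqref{lip} and the monotonicity of total variation distance.
\end{proof}

\section{Contraction of the energy of chains}\label{s4}

In this section (H2) holds. By \eqref{flow}, the flow $\Phi_t$ has a unique equilibrium
$u_*\in\X$. We assume that
\begin{equation}\label{nontriv}
\sigma(u_*(\cdot))\not\equiv0;
\end{equation}
otherwise the invariant measure will turn out to be $\delta_{u_*}$.

Take $m$ from Lemma \ref{linear}(iv) if condition (c) is assumed, and $m=3$ in all other
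cases. A \emph{chain} is a finite sequence $\bxi=(\xi_0,\dots,\xi_N)$ in $\X$, with
$N\ge1$. Its length and energy are
\[
\ell(\bxi)=\sum_{j=1}^N\|\xi_j-\xi_{j-1}\|,\qquad
\En(\bxi)=\Big(N^{m-1}\sum_{j=1}^N\|\xi_j-\xi_{j-1}\|^m\Big)^{1/m}\ge\ell(\bxi).
\]
Let $\bxi(t)$ be the chain with points $\xi_j(t)=u^{\xi_j}(t)$, all driven by the same
noise. Lemma \ref{linear}(i),(ii) and \eqref{lip} give
\begin{equation}\label{le}
\E\,\ell(\bxi(t))\le Ce^{-\lambda t}\ell(\bxi),\qquad
\E\,\En(\bxi(t))\le e^{\Lambda(t\vee1)}\En(\bxi).
\end{equation}
We show that a small moment of the energy decays. No constant below depends on $N$.

\begin{theorem}\label{energy}
There are $\theta\in(0,1/2]$ and $C,c>0$ such that, for all chains and all $t\ge0$,
\[
\E\,\En(\bxi(t))^\theta\le Ce^{-ct}\,(1+\En(\bxi))\,(1+\|\xi_0\|)^{1/2}.
\]
Under condition (a) or (c), the last factor can be omitted.
\end{theorem}

For a general Lipschitz $\sigma$, we must first show that solutions rarely take values at
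which $\sigma'$ is irregular. Pardoux and Zhang \cite{PZ93} proved absolute continuity of
the law of $u(t,x)$ under a local nondegeneracy condition. We need a version that is uniform
in the initial value. Step 3 of its proof is the positivity argument of Mueller \cite{Mu91}
and Shiga \cite{Sh94}.

\begin{lemma}\label{ac}
For each $R<\infty$ there is $T_0$ such that, for all $t>T_0$ and $x\in(0,1)$,
\[
\lim_{\delta\downarrow0}\ \sup\big\{\PP(u^\xi(t,x)\in O):\ \|\xi\|\le R,\
O\subset\R\text{ Borel},\ |O|\le\delta\big\}=0.
\]
\end{lemma}

\begin{proof}
For $\beta\in[0,1]$, let $v^\beta$ solve \eqref{spde} from $\xi$ with drift
$b+\beta\sigma^2$. These drifts satisfy (H2$'$) with common constants. For $\beta<\beta'$,
the field $\zeta=(v^{\beta'}-v^\beta)/(\beta'-\beta)$ solves \eqref{lin} with $y_0=0$ and
\[
g=\sigma(v^\beta)^2,\qquad a=D(b_\alpha+\beta'\sigma^2)(v^\beta,v^{\beta'}),\qquad
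\chi=D\sigma(v^\beta,v^{\beta'}).
\]
In particular $\zeta\ge0$. In Steps 1--3 we prove that
\begin{equation}\label{small}
\PP(\zeta(t,x)<\rho)\to0\qquad\text{as }\rho\downarrow0.
\end{equation}
This limit and all estimates below are uniform in $\|\xi\|\le R$ and in $\beta<\beta'$.

\textbf{Step 1.} Let $\phi(y)=\sin\pi y$ and
$\Gamma(s)=\int_0^s\langle g(s'),\phi\rangle\,ds'$. By \eqref{nontriv},
$2\rho_0:=\langle\sigma(u_*)^2,\phi\rangle>0$. With $Z=\beta J_g+I_{\sigma(v^\beta)}$,
Lemma \ref{path} gives
\[
\|v^\beta(s)-u_*\|\le Ce^{-\lambda s}(R+\|u_*\|)+C\sup_{s'\le s}\|Z(s')\|.
\]
So there are $T_0\ge1$ and $\varepsilon_0>0$ such that
$\sup_{s\le T_0}\|Z(s)\|\le\varepsilon_0$ forces $\langle g(s),\phi\rangle\ge\rho_0$ on
$[T_0-1,T_0]$, and hence $\Gamma(T_0)\ge\rho_0$.

Let $\rho<\rho_0$ and $\eta(s)=\sigma(v^\beta(s))\one_{\{\Gamma(s)\le\rho\}}$. On the event
$\{\Gamma(T_0)\le\rho\}$ we have $Z=\beta J_{\eta^2}+I_\eta$ on $[0,T_0]$, and the supremum
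of its norm exceeds $\varepsilon_0$. But $|\eta|\le K_\sigma$ and
$\iint\eta^2\phi\le\rho$. So the norm of $\eta$ in $L^8([0,T_0]\times[0,1])$ has a
deterministic bound that tends to zero with $\rho$. By \eqref{JL2} and \eqref{conv1},
\begin{equation}\label{active}
\PP(\Gamma(T_0)\le\rho)\to0\qquad\text{as }\rho\downarrow0.
\end{equation}

\textbf{Step 2.} Fix $t>T_0$ and $x\in(0,1)$. By Lemma \ref{mom},
$\sup_{s\le t}\|v^\beta(s)\|$ is bounded in probability. Truncating $a$ at a high level
therefore changes $\zeta$ on $[0,t]$ only with arbitrarily small probability. To prove
\eqref{small} we may thus assume that $a$ is bounded by a constant. Then $\zeta$ has bounded
moments of all orders. By the usual increment estimates \cite{W86} and Kolmogorov's
criterion, its laws are tight in $C([0,T_0]\times[0,1])$.

Test the equation for $\zeta$ against $\phi$. On the event that $\zeta\le\rho$ on
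$[0,T_0]\times[0,1]$, we get $\Gamma(T_0)\le C\rho+|M_{T_0}|$, where the martingale
$M=\iint\chi\zeta\phi\,dW$ has $\langle M\rangle_{T_0}\le C\rho^2$ on that event. The event
thus has probability at most $\PP(\Gamma(T_0)\le C\rho+\sqrt\rho)+C\rho$, which tends to
zero by \eqref{active}.

Combining this with tightness, we obtain the following. For each $\varepsilon>0$ there are
$\rho_1>0$ and a finite deterministic family of pairs $(s,\Delta)$, where $s\le T_0$ and
$\Delta\subset(0,1)$ is a compact interval of positive length, such that
\begin{equation}\label{seed}
\PP\big(\zeta(s)\ge\rho_1\one_\Delta\text{ for some pair in the family}\big)\ge1-\varepsilon.
\end{equation}

\textbf{Step 3.} Fix one such pair, and a compact interval $\Delta'\subset(0,1)$ that
contains $\Delta$ and $x$. Put $h=(t-s)/n$ and
$\Delta_i=\Delta'\cap(\Delta+[-i/n,i/n])$ for $0\le i\le n$, so that $\Delta_n=\Delta'$.
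Since $1/n=o(\sqrt h)$, for large $n$ we have $S_h\one_{\Delta_i}\ge1/3$ on $\Delta_{i+1}$
for every $i<n$.

Let $y_i$ solve \eqref{lin} with the same $a,\chi$ and with $g=0$, started from
$\one_{\Delta_i}$ at time $s+ih$. Its pointwise moments are bounded. By \eqref{conv1}, and
the Cauchy--Schwarz inequality for the drift term,
\[
\E\|y_i(s+(i+1)h)-S_h\one_{\Delta_i}\|^8\le Ch^{3/2}.
\]
So $y_i(s+(i+1)h)\ge\frac14\one_{\Delta_{i+1}}$ outside an event of probability at most
$Ch^{3/2}$. On the event $\{\zeta(s+ih)\ge4^{-i}\rho_1\one_{\Delta_i}\}\in\F_{s+ih}$,
\eqref{pos} gives $\zeta\ge4^{-i}\rho_1y_i$ at later times. By induction,
\[
\PP\big(\zeta(s)\ge\rho_1\one_\Delta,\ \zeta(t,x)<4^{-n}\rho_1\big)\le Cn^{-1/2}.
\]
Sum over the finite family, let $n\to\infty$, and use \eqref{seed}. This proves
\eqref{small}.

\textbf{Step 4.} By inner regularity we may take $O$ compact. The numbers
$V_i=v^{i/n}(t,x)$, $0\le i\le n$, are nondecreasing in $i$. Consider the indices $i<n$ with
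$V_i\in O$ and $V_{i+1}-V_i\ge\rho/n$. For these indices, the intervals $[V_i,V_i+\rho/n)$
are disjoint subsets of $O+[0,\rho/n]$. Therefore
\[
\frac1n\sum_{i<n}\PP(V_i\in O)\le\frac{|O+[0,\rho/n]|}{\rho}+\sup\PP(\zeta(t,x)<\rho).
\]
Girsanov's theorem for the shift $\beta\sigma(v^\beta)$ and the Cauchy--Schwarz inequality
give $\PP(V_0\in O)^2\le e^{K_\sigma^2t}\,\PP(V_i\in O)$. Letting $n\to\infty$, we find
\[
\PP(u^\xi(t,x)\in O)^2\le e^{K_\sigma^2t}\big(|O|/\rho+\sup\PP(\zeta(t,x)<\rho)\big).
\]
For $|O|\le\delta$, take $\rho=\sqrt\delta$ and apply \eqref{small}.
\end{proof}

\begin{lemma}\label{short}
For each $R<\infty$ there are $C_R$ and $T_0$ with the following property. For every $T>T_0$
there is $\delta>0$ such that
\[
\E\,\En(\bxi(T))\le C_Re^{-\lambda T}\En(\bxi)\qquad
\text{if }\|\xi_0\|\le R\text{ and }\ell(\bxi)\le\delta.
\]
Under condition (a), this also holds with $R=\infty$.
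\end{lemma}

\begin{proof}
Under (a) let $T_0=0$. Otherwise take $T_0$ from Lemma \ref{ac} for the radius $R+1$. Put
$\chi_j(t,x)=D\sigma(\xi_{j-1}(t,x),\xi_j(t,x))$. We claim that
\begin{equation}\label{coh}
\omega(\delta):=\sup\,\E\int_{T_0}^T\!\!\int_0^1|\chi_j-\chi_1|\,dx\,dt\to0
\qquad\text{as }\delta\downarrow0,
\end{equation}
where the supremum is over all $j$ and all chains with $\|\xi_0\|\le R$ and
$\ell(\bxi)\le\delta$. By dominated convergence, it suffices to fix
$(t,x)\in(T_0,T)\times(0,1)$ and prove that $\chi_j(t,x)-\chi_1(t,x)\to0$ in probability,
along any sequence of such chains and indices with $\delta\to0$.

By \eqref{le}, the diameter of the set of values $\xi_i(t,x)$, $i\in\{0,1,j-1,j\}$, tends to
zero in probability. Under (a) this proves the claim. In general, fix $\varepsilon>0$. The
theorems of Lusin and Egorov provide compact sets $\mathcal K$, filling any given bounded
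interval up to arbitrarily small measure, such that $\sigma'|_{\mathcal K}$ is continuous
and $D\sigma(y,y+h)\to\sigma'(y)$ uniformly in $y\in\mathcal K$ as $h\to0$. By \eqref{lyap}
and Lemma \ref{ac}, we can choose $\mathcal K$ with
$\PP(u^\xi(t,x)\notin\mathcal K)\le\varepsilon$ for all $\|\xi\|\le R+1$. Then, for
$\delta\le1$, both $\xi_0(t,x)$ and $\xi_{j-1}(t,x)$ lie in $\mathcal K$ with probability at
least $1-2\varepsilon$. On that event, $|\chi_j-\chi_1|(t,x)$ is uniformly small when the
above diameter is small. This proves \eqref{coh}.

Let $z_j=\xi_j-\xi_{j-1}$ and $Y_j=Y_{T_0}^{\chi_j}(T)$. Lemma \ref{linear}(i) and
Minkowski's inequality give
\[
\En(\bxi(T))\le\|Y_1\|\,\En(\bxi(T_0))
+\Big(N^{m-1}\sum_j\|z_j(T_0)\|^m\|Y_j-Y_1\|^m\Big)^{1/m}.
\]
The first term involves only the first power of $\|Y_1\|$. We estimate it by Lemma
\ref{linear}(ii) and \eqref{le}. For the second term we use the inequalities of Jensen and
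Cauchy--Schwarz, then \eqref{lip} and Lemma \ref{linear}(iii), noting that $2m\le8$. The
result is
\[
\E\,\En(\bxi(T))\le e^{\Lambda(T_0+1)}
\big(Ce^{-\lambda(T-T_0)}+C_T\,\omega(\delta)^{1/16}\big)\En(\bxi).
\]
Choose $\delta$ so that the second term in the bracket is at most the first.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{energy}]
Under (c), Lemma \ref{linear}(i),(iv) gives $\E\,\En(\bxi(t))\le Ce^{-ct}\En(\bxi)$, which
suffices. In the other cases set
\[
\Lambda'=\Lambda+\frac\lambda2,\qquad\varepsilon=\frac{\lambda\log2}{4\Lambda'},\qquad
R=\frac{4C_1}{\varepsilon},
\]
except that $R=\infty$ under (a). With $C_R,T_0$ from Lemma \ref{short}, choose
$T>T_0\vee1$ such that $C_Re^{-\lambda T/2}\le1$ and $C_1e^{-\lambda T}\le1/4$. Then take the
corresponding $\delta$. We count the blocks on which that lemma does not apply:
\[
B_n=\#\{0\le i<n:\ell(\bxi(iT))>\delta\},\qquad B_n'=\#\{0\le i<n:\|\xi_0(iT)\|>R\}.
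\]
By Lemma \ref{short}, \eqref{le} and the Markov property,
\[
M_n=e^{n\lambda T/2}\,e^{-\Lambda'T(B_n+B_n')}\,\En(\bxi(nT))
\]
is a supermartingale.

By \eqref{le} and a union bound, $\PP(B_n>i)\le Ce^{-\lambda iT}\ell(\bxi)/\delta$. Hence
\begin{equation}\label{B1}
\E e^{\lambda TB_n/2}\le C(1+\ell(\bxi)).
\end{equation}
For finite $R$, let $V(\xi)=1+4\|\xi\|/R$. By \eqref{lyap},
$\Pi_TV(\xi)\le1+\varepsilon+\|\xi\|/R$. This is always at most $(1+\varepsilon)V(\xi)$, and
it is at most $\frac12(1+\varepsilon)V(\xi)$ when $\|\xi\|>R$. So
$(1+\varepsilon)^{-n}2^{B_n'}V(\xi_0(nT))$ is a supermartingale, and
\begin{equation}\label{B2}
\E\,2^{B_n'}\le e^{\varepsilon n}V(\xi_0).
\end{equation}
For $R=\infty$ this holds with $V=1$.

Fix $\theta>0$ with $4\theta\Lambda'\le\min(\lambda/2,\,T^{-1}\log2)$, so that
$\theta\le1/4$. By \eqref{B2} and Jensen's inequality,
$\E e^{4\theta\Lambda'TB_n'}\le e^{\theta n\lambda T}V(\xi_0)$. H\"older's inequality and
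\eqref{B1} now give
\begin{align*}
\E\,\En(\bxi(nT))^\theta
&\le e^{-\theta n\lambda T/2}\,(\E M_n^{2\theta})^{1/2}\,
(\E e^{4\theta\Lambda'TB_n})^{1/4}\,(\E e^{4\theta\Lambda'TB_n'})^{1/4}\\
&\le Ce^{-\theta n\lambda T/4}\,\En(\bxi)^\theta\,(1+\ell(\bxi))^{1/4}\,V(\xi_0)^{1/4}.
\end{align*}
Since $\ell\le\En$, the theorem follows for $t=nT$. Intermediate times are covered by
\eqref{le}.
\end{proof}

\section{Poincar\'e inequalities with time-independent constants}\label{s5}

In this section we assume either (H2) and \eqref{nontriv}, or the hypotheses of Theorem
\ref{main}(iii). In the latter case put $m=3$ and $\theta=1/2$. Let $r=m/(m-1)$. The fact
that $r<2$ will be essential. For a bounded Lipschitz function $f:\X\to\R$, define
\[
|\nabla f|_\varepsilon(\xi)=\sup_{0<\|\xi'-\xi\|<\varepsilon}
\frac{|f(\xi')-f(\xi)|}{\|\xi'-\xi\|},\qquad
|\nabla f|=\lim_{\varepsilon\downarrow0}|\nabla f|_\varepsilon .
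\]

\begin{proposition}\label{weak}
There is a function $\Theta_t(\xi)=C(1+e^{-ct}\|\xi\|)^\gamma$ such that, for all $t>0$,
$\xi\in\X$ and bounded Lipschitz $f$,
\begin{equation}\label{wp}
\PP\Big(|f(U)-f(U')|>\Theta_t(\xi)\big(\Pi_t|\nabla f|^r(\xi)\big)^{1/r}\Big)\le\frac1{32},
\end{equation}
where $U,U'$ are independent with law $\Pi_t(\xi)$. In cases (ii) and (iii) of Theorem
\ref{main} one can take $\gamma=0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Put $n=\lfloor t\rfloor\vee1$, $t_0=0$, and $t_k=t-n+k$ for $1\le k\le n$.
Each block $(t_{k-1},t_k]$ has length less than $2$. On an enlarged space, let $W'$ be an
independent copy of $W$. For $s\in[0,\pi/2]$, define the noise
\[
W^{k,s}=
\begin{cases}
W'&\text{on }[0,t_{k-1}],\\
(\cos s)W+(\sin s)W'&\text{on }(t_{k-1},t_k],\\
W&\text{on }(t_k,t].
\end{cases}
\]
It is a white noise for the joint filtration. Let $u^{k,s}$ be the solution from $\xi$ that
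it drives. Then $u^{k,\pi/2}=u^{k+1,0}$, and we may take $U=u^{1,0}(t)$ and
$U'=u^{n,\pi/2}(t)$.

The solutions $u^{k,s}$ and $u^{k,s'}$ agree up to time $t_{k-1}$. On the $k$th block, the
noise term in the equation for their difference is
\[
\big(\sigma(u^{k,s})-\sigma(u^{k,s'})\big)\,dW^{k,s}+\sigma(u^{k,s'})\,d(W^{k,s}-W^{k,s'}).
\]
There $W^{k,s}-W^{k,s'}$ is a white noise multiplied by $2\sin(|s-s'|/2)$. The argument for
\eqref{gron}, together with (H3), yields
\begin{equation}\label{rot}
\nn{u^{k,s}(t_k)-u^{k,s'}(t_k)}{8}\le C|s-s'|.
\end{equation}
Consider the chain with points $u^{k,j\pi/2N}$, $0\le j\le N$. By \eqref{rot}, the second
moment of its energy at time $t_k$ is bounded uniformly in $k,N,t$ and $\xi$. After time
$t_k$ all its points are driven by the same noise. Denote its points at time $t$ by $U_j$,
and its energy at time $t$ by $\En_{k,N}$. Each $U_j$ has law $\Pi_t(\xi)$. H\"older's
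inequality gives
\[
|f(U_N)-f(U_0)|\le\En_{k,N}\Big(\frac1N\sum_{j<N}|\nabla f|_\varepsilon^r(U_j)\Big)^{1/r}
+\frac{\mathrm{Lip}(f)}{\varepsilon}\sum_{j<N}\|U_{j+1}-U_j\|^2.
\]
By \eqref{rot} and \eqref{lip}, the last sum has expectation at most $C_t/N$. Raise the
inequality to the power $\theta/2$, take expectations, and use the inequalities of
Cauchy--Schwarz and Jensen. Let $N\to\infty$, then $\varepsilon\downarrow0$, and sum over
$k$. We obtain
\begin{equation}\label{frac}
\E|f(U)-f(U')|^{\theta/2}\le\Sigma\,\big(\Pi_t|\nabla f|^r(\xi)\big)^{\theta/2r},\qquad
\Sigma:=\sum_{k=1}^n\sup_N(\E\,\En_{k,N}^\theta)^{1/2}.
\end{equation}
By \eqref{lip}, $\Sigma$ is bounded uniformly in $\xi$ as long as $t$ stays bounded.

\textbf{Step 2.} Assume (H2) and \eqref{nontriv}. Apply Theorem \ref{energy} conditionally
at time $t_k$, and then the Cauchy--Schwarz inequality:
\[
\E\,\En_{k,N}^\theta\le Ce^{-c(t-t_k)}\big(1+\E\|u^\xi(t_k)\|\big)^{1/2}.
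\]
By \eqref{lyap}, $\Sigma\le C(1+e^{-ct}\|\xi\|)$ with a smaller $c$. Markov's inequality in
\eqref{frac} gives \eqref{wp} with $\gamma=2/\theta$. Under (a) or (c), the factor
containing $u^\xi(t_k)$ is absent. Under (b) and for $t\ge1$, it is bounded by \eqref{down},
because then $t_k\ge1$. In these three cases $\Sigma\le C$, so $\gamma=0$ is admissible.

\textbf{Step 3.} Assume the hypotheses of (iii). For $t>T$, let $V,V'$ be independent with
law $\Pi_{t-T}(\xi)$. By \eqref{near}, $\E\|V-V'\|\le C$ uniformly in $t,T$ and $\xi$. Lemma
\ref{tv} allows us to fix $T$ such that
\[
\E\|\Pi_T(V)-\Pi_T(V')\|_{TV}\le1/96.
\]
For $t\le T$, \eqref{wp} with $\gamma=0$ follows from Step 1. For $t>T$, the law of $(U,U')$
is within $1/96$ in total variation of the law of a pair $(U,U'')$ whose entries, given $V$,
are independent with law $\Pi_T(V)$. By \eqref{frac} at time $T$, for a suitable $C$,
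\[
|f(U)-f(U'')|\le C\big(\Pi_T|\nabla f|^r(V)\big)^{1/r}
\]
outside an event of probability at most $1/96$. By Markov's inequality,
$\Pi_T|\nabla f|^r(V)\le96\,\Pi_t|\nabla f|^r(\xi)$ outside another such event. The three
errors add up to $1/32$.
\end{proof}

Inequality \eqref{wp} holds from every starting point, so it can be applied at stopping
times. This removes the exceptional event. Write $\mu_T=\Pi_T(0)$ and $p'=p/(p-1)$.

\begin{theorem}\label{poinc}
For all $p\in[3/2,2)$, $T>0$ and bounded Lipschitz $f$,
\begin{equation}\label{pi}
\Var_{\mu_T}(f)^{1/2}\le A_p\,\big\||\nabla f|\big\|_{L^{p'}(\mu_T)},\qquad
A_p=C(2-p)^{-\gamma/2},
\end{equation}
where $C$ is independent of $p$ and $T$. If $\gamma=0$, this also holds for $p=2$, with
$A_2=C$.
\end{theorem}

\begin{proof}
Let $u=u^0$ and $F=f(u(T))$. After subtracting a constant, $0$ is a median of $F$. Set
\[
\Theta^*=\sup_{t\le T}\Theta_{T-t}(u(t)),\qquad
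G^*=\sup_{t\le T}\E\big[|\nabla f|^r(u(T))\mid\F_t\big]^{1/r}.
\]
Fix $y>0$. The martingale $N_t=\PP(F>y\mid\F_t)$ is continuous, because the filtration is
generated by $W$. It satisfies $N_0\le1/2$ and $N_T\in\{0,1\}$. Let $\tau$ be the first time
at which $N_t=1/2$, with $\tau=T$ if there is none. Up to null sets,
$\{F>y\}\subset\{\tau<T\}$. Hence $\PP(\tau<T)=2\,\PP(F>y)$.

On $\{\tau<T\}$, the conditional law $\Pi_{T-\tau}(u(\tau))$ of $u(T)$ gives mass $1/2$ to
$\{f\le y\}$. Two independent samples $U,U'$ from it therefore satisfy $|f(U)-f(U')|>y$ with
probability at least $\frac12\PP(F>2y\mid\F_\tau)$. The threshold in \eqref{wp} for this law
is $\F_\tau$-measurable and at most $\Theta^*G^*$. Where that threshold is at most $y$, we
conclude that $\PP(F>2y\mid\F_\tau)\le1/16$. Thus
\[
\PP(F>2y)\le\PP(\Theta^*G^*>y)+\tfrac18\,\PP(F>y).
\]
Multiplying by $2y$ and integrating gives
$\frac14\E F_+^2\le\E(\Theta^*G^*)^2+\frac18\E F_+^2$. The same applies to $-F$, so
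\[
\Var_{\mu_T}(f)\le16\,\E(\Theta^*G^*)^2.
\]
Since $p'/r\ge2/r>1$, Doob's inequality gives
$\nn{G^*}{p'}\le C\||\nabla f|\|_{L^{p'}(\mu_T)}$, uniformly in $p\in[3/2,2]$. If
$\gamma=0$, then $\Theta^*$ is a constant and we are done. In general, \eqref{flow} and
\eqref{near} give $\nn{\Theta^*}{q}\le Cq^{\gamma/2}$ for all $q\ge1$, uniformly in $T$.
Apply H\"older's inequality with $q=2p/(2-p)$, for which $1/q+1/p'=1/2$.
\end{proof}

\section{Proof of the main result}\label{s6}

The last ingredient moves a measure, at a cost controlled by its entropy, to one whose
density is close to $1$ in $L^2$. It uses only (H1), (H2$'$) and (H3).

\begin{lemma}\label{stop}
Let $g$ be a probability density with respect to $\mu_T$, bounded above and bounded away
from zero. Put $H=H(g\mu_T|\mu_T)$. There is a probability density $\tilde g\le2$ such that
\[
\int(\tilde g-1)^2\,d\mu_T\le4H,\qquad W_2(g\mu_T,\tilde g\mu_T)^2\le CH,
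\]
where $C$ is independent of $T$ and $g$.
\end{lemma}

\begin{proof}
Let $u=u^0$, $M_t=\E[g(u(T))\mid\F_t]$ and $d\QQ=M_T\,d\PP$. Under $\QQ$, the variable
$u(T)$ has law $g\mu_T$. By martingale representation and Girsanov's theorem (see
\cite{DGW04,KS19}), there is a predictable field $h$ such that
$\widetilde W(dt,dx)=W(dt,dx)-h\,dt\,dx$ is a white noise under $\QQ$, and
\begin{equation}\label{ent}
\E^{\QQ}\int_0^T\!\!\int_0^1h^2\,dx\,dt=2H.
\end{equation}
Let $\tau=\inf\{t:M_t\ge2\}\wedge T$, and define $\tilde g$ by
$\tilde g(u(T))=\E[M_\tau\mid u(T)]$. Then $\tilde g\le2$. On $[0,2]$ we have
$(y-1)^2\le4(y\log y-y+1)$. Jensen's inequality therefore gives
\[
\int(\tilde g-1)^2\,d\mu_T\le\E(M_\tau-1)^2\le4\,\E[M_\tau\log M_\tau]\le4H.
\]
Since $M_\tau=2$ on $\{\tau<T\}$, we also get
\begin{equation}\label{rare}
\QQ(\tau<T)=2\,\PP(\tau<T)\le2\,\E(M_\tau-1)^2\le8H.
\end{equation}

Let $v=u$ on $[0,\tau]$, and let $v$ continue on $[\tau,T]$ as the solution of \eqref{spde}
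driven by $\widetilde W$. For bounded measurable $f$, the strong Markov property under $\QQ$
and under $\PP$ gives
\[
\E^{\QQ}f(v(T))=\E^{\QQ}\,\Pi_{T-\tau}f(u(\tau))
=\E\big[M_\tau\,\Pi_{T-\tau}f(u(\tau))\big]=\E\big[M_\tau f(u(T))\big].
\]
So, under $\QQ$, the pair $(u(T),v(T))$ couples $g\mu_T$ and $\tilde g\mu_T$.

Apply Lemma \ref{path} to $z=u-v$, with $\varphi=\kappa\one_{\{\tau<T\}}$ and
\[
Z=J_{\sigma(u)h\one_{(\tau,T]}}+\widetilde I_{\sigma(u)-\sigma(v)},
\]
where $\widetilde I$ is the convolution against $\widetilde W$. The first term is bounded by
\eqref{JL2}. The integrand of the second vanishes before $\tau$ and is bounded by
$2K_\sigma$. So we may apply \eqref{conv2}, conditionally on $\F_\tau$, to the noise after
time $\tau$. This gives
\[
\E^{\QQ}\|u(T)-v(T)\|^2\le C\,\E^{\QQ}\int_0^T\!\!\int_0^1h^2\,dx\,dt+C\,\QQ(\tau<T).
\]
By \eqref{ent} and \eqref{rare}, the right-hand side is at most $CH$.
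\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
\textbf{Step 1.} Lemma \ref{linear}(i),(ii) in cases (i) and (ii), and Lemma \ref{tv} in
case (iii), give
\[
W_1(\Pi_t(\xi),\Pi_t(\xi'))\le Ce^{-ct}(1+\|\xi-\xi'\|).
\]
With \eqref{lyap}, this shows that $(\mu_T)$ is Cauchy for $W_1$ as $T\to\infty$. Its limit
$\mu$ is invariant by the Feller property. Every $\Pi_t(\xi)$ converges to $\mu$, so there
is no other invariant probability measure.

If (H2) holds and \eqref{nontriv} fails, then $u_*$ is a stationary solution. In that case
$\mu=\delta_{u_*}$ and all the inequalities are trivial. So we may assume that we are in the
setting of Section \ref{s5}.

\textbf{Step 2.} Let $g,\tilde g,H$ be as in Lemma \ref{stop}. By Theorem \ref{poinc} and
Lemma \ref{chi2}, and since $p'\le3$,
\begin{equation}\label{last}
W_p(\tilde g\mu_T,\mu_T)\le6A_p\sqrt H.
\end{equation}
Lemma \ref{stop} and the triangle inequality then give
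\begin{equation}\label{TpT}
W_p(g\mu_T,\mu_T)\le(C+6A_p)\sqrt H.
\end{equation}
This holds for all $p\in[3/2,2)$, and also for $p=2$ in cases (ii) and (iii). Smaller values
of $p$ follow by monotonicity.

\textbf{Step 3.} We turn to \eqref{logT2}. Since $\tilde g\le2$, every coupling $(U,V)$ of
$\tilde g\mu_T$ and $\mu_T$ satisfies $\nn{U-V}{4}\le C$, by Lemma \ref{mom}. If
$H\ge e^{-2}$, this already gives $W_2(\tilde g\mu_T,\mu_T)\le C\sqrt H$.

If $0<H<e^{-2}$, take $p=2-1/\log(1/H)$ and a coupling that is optimal for $W_p$. Let
$s=2(2-p)/(4-p)$. Then $\frac12=\frac{1-s}{p}+\frac s4$, and $H^{-s}\le e$ because
$s\le2-p$. Interpolation and \eqref{last} give
\[
W_2(\tilde g\mu_T,\mu_T)\le\nn{U-V}{p}^{1-s}\,\nn{U-V}{4}^{s}
\le C\sqrt H\,\log^{\gamma/2}(1/H).
\]
Together with Lemma \ref{stop}, this proves \eqref{logT2} for the pair $(g\mu_T,\mu_T)$,
with constants independent of $T$.

\textbf{Step 4.} We let $T\to\infty$, as in \cite[Lemma 2.2]{DGW04}. Suppose first that
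$\nu=g\mu$, with $g$ continuous, bounded, and bounded away from zero. The measures
$\nu_T=g\mu_T/\!\int g\,d\mu_T$ converge weakly to $\nu$, and
$H(\nu_T|\mu_T)\to H(\nu|\mu)$. Since $W_p$ is jointly lower semicontinuous under weak
convergence, \eqref{TpT} and \eqref{logT2} pass to the pair $(\nu,\mu)$.

Any density of finite entropy is an $L^1(\mu)$ limit of such densities, with convergence of
the entropies. Indeed, one truncates above and below, approximates by continuous functions
with the same bounds, and normalizes. A second use of lower semicontinuity completes the
proof.
\end{proof}

\section{Appendix}

The following estimates are variants of known ones. We prove them in the forms used above.

\begin{lemma}
For $q\ge8$ and predictable $\eta$,
\begin{equation}\label{conv1}
\nn{\sup_{t\le T}\|I_\eta(t)\|}{q}\le C\sqrt q\,e^{2|\alpha|T}\,T^{\frac14-\frac3{2q}}
\Big(\E\int_0^T\!\!\int_0^1|\eta|^q\,dx\,dt\Big)^{1/q}.
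\end{equation}
If $|\eta|\le K$ and $c>0$, then
\begin{equation}\label{conv2}
\sup_{T\ge0}\ \nn{\sup_{t\le T}e^{-c(T-t)}\|I_\eta(t)\|}{q}\le C_cK\sqrt q.
\end{equation}
\end{lemma}

\begin{proof}
The factorization formula \cite{DZ14} reads
\begin{gather*}
I_\eta(t)=\frac{\sin(\pi/5)}{\pi}\int_0^t(t-s)^{-4/5}S_{t-s}U(s)\,ds,\\
U(s,x)=\int_0^s\!\!\int_0^1(s-s')^{-1/5}G_{s-s'}(x,y)\eta(s',y)\,W(ds',dy).
\end{gather*}
We have $\|S_tf\|\le Ce^{|\alpha|t}t^{-1/2q}\|f\|_{L^q}$ and
$\frac15-\frac3{2q}\ge\frac1{80}$. So H\"older's inequality gives
\[
\sup_{t\le T}\|I_\eta(t)\|\le Ce^{|\alpha|T}T^{\frac15-\frac3{2q}}
\|U\|_{L^q([0,T]\times[0,1])}.
\]
By the Burkholder--Davis--Gundy and Minkowski inequalities,
\[
\nn{U(s,x)}{q}^2\le Cq\int_0^s\!\!\int_0^1(s-s')^{-2/5}G_{s-s'}(x,y)^2\,
\nn{\eta(s',y)}{q}^2\,dy\,ds'.
\]
This kernel is dominated by a convolution kernel of mass $Ce^{2|\alpha|T}T^{1/10}$. Young's
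inequality in $L^{q/2}$ now gives \eqref{conv1}.

For \eqref{conv2}, let $\eta_n=\eta\one_{(n,n+1]}$ and
$Z_n=\sup_{n\le t\le n+1}\|I_{\eta_n}(t)\|$. By \eqref{conv1}, $\nn{Z_n}{q}\le CK\sqrt q$.
By \eqref{decay}, $\|I_{\eta_n}(t)\|\le Ce^{-\lambda(t-n)}Z_n$ for $t\ge n$. The inner
supremum in \eqref{conv2} is therefore at most
$C\sum_{n<T}e^{-(c\wedge\lambda)(T-n)}Z_n$.
\end{proof}

\begin{lemma}\label{smooth}
If $y$ solves \eqref{lin} with $a=g=0$ and $|\chi|\le L_\sigma$, then
$\nn{y(1)}{8}\le C\|y_0\|_{L^1}$.
\end{lemma}

\begin{proof}
Normalize $\|y_0\|_{L^1}=1$, and put $w(t,x)=\nn{y(t,x)}{8}^2$ for $t\le1$. Then
\[
w(t,x)\le2|S_ty_0(x)|^2+C\int_0^t\!\!\int_0^1G_{t-s}(x,x')^2w(s,x')\,dx'\,ds.
\]
Integrating in $x$ and using the singular Gronwall lemma, we get
$\|w(t)\|_{L^1}\le Ct^{-1/2}$. Now split the time integral at $t/2$. On the first half use
$G_{t-s}^2\le C/t$ and the $L^1$ bound. This gives
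\[
t\|w(t)\|\le C+C\int_{t/2}^t(t-s)^{-1/2}\,s\|w(s)\|\,ds,
\]
so $t\|w(t)\|\le C$. Finally, restart the equation at time $1/2$, and use
$\|S_{1/2}f\|\le C\|f\|_{L^1}$ and \eqref{conv1}.
\end{proof}

For $p=2$, the next lemma is the transportation-variance inequality of Jourdain, Ledoux and
Liu; see \cite{J12,L19}. The proof uses Hopf--Lax interpolation, as in \cite{K10,L19}.

\begin{lemma}\label{chi2}
Let $p\in(1,2]$, and let $\rho$ be a probability measure on $\X$ such that
$\Var_\rho(f)^{1/2}\le A\||\nabla f|\|_{L^{p'}(\rho)}$ for all bounded Lipschitz $f$. Then
every probability density $g$ satisfies
$W_p(g\rho,\rho)\le p'A\,\|g-1\|_{L^2(\rho)}$.
\end{lemma}

\begin{proof}
For bounded Lipschitz $f$, let $Q_tf(\xi)=\inf_{w\in\X}\{f(\xi+tw)+t\|w\|^p/p\}$. The
infimum may be restricted to a fixed ball, so $Q_tf(\xi)$ is bounded and Lipschitz in
$(t,\xi)$. By convexity,
\[
Q_{t+h}f(\xi')\le Q_tf(\xi)+\frac{\|\xi-\xi'\|^p}{p\,h^{p-1}}.
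\]
Suppose that $\partial_tQ_tf(\xi)$ exists, and fix $v>0$. Use this inequality on $[t-h,t]$
and on $[t,t+h]$, with $\|\xi'-\xi\|=vh$, and let $h\downarrow0$. We get
$v|\nabla Q_tf|(\xi)\le-\partial_tQ_tf(\xi)+v^p/p$. Optimizing over $v$ gives
$\partial_tQ_tf\le-|\nabla Q_tf|^{p'}/p'$.

Put $g_t=g+(1-t)^{p'}(1-g)\ge(1-t)^{p'}$ and $N_t=\||\nabla Q_tf|\|_{L^{p'}(\rho)}$, and let
$B=p'A\|g-1\|_{L^2(\rho)}$. Differentiate $\int Q_tf\,g_t\,d\rho$ in $t$. Since $g-1$ has
mean zero, the hypothesis gives
\[
\int Q_1f\,g\,d\rho-\int f\,d\rho
\le\int_0^1\Big(B(1-t)^{p'-1}N_t-\frac{((1-t)N_t)^{p'}}{p'}\Big)dt\le\frac{B^p}{p}.
\]
The last step uses $p'\ge2$ and Young's inequality. By Kantorovich duality, the supremum of
the left-hand side over $f$ is $W_p(g\rho,\rho)^p/p$.
\end{proof}

\end{document}
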